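\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Gt}{\mathrm G_2}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
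\newcommand{\hook}{\mathbin{\lrcorner}}

\title[Compact strong $\Gt$-structures with torsion]{On compact strong $\Gt$-structures with torsion and cohomogeneity two symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct strong $\Gt$-structures with torsion on infinitely many compact simply connected $7$-manifolds, none of which is a product. The structures are explicit, conformally co-closed and invariant under a cohomogeneity two action of $\T^2\times\SU(2)$. They come from $\SU(2)^3$ by a torus reduction governed by the multi-moment map of the Cartan $3$-form. To our knowledge, they are the first compact examples with non-zero torsion that are not locally Riemannian products.
\end{abstract}

\maketitle

\section{Introduction}

A $7$-manifold has Riemannian holonomy in $\Gt$ when it carries a $\Gt$-structure that is parallel for the Levi-Civita connection. A natural way to relax this condition is to allow a metric connection whose torsion is a $3$-form $T$. Friedrich and Ivanov \cite{FI} determined the $\Gt$-structures that admit such a connection and proved that it is unique. If $T$ is also closed, one speaks of a \emph{strong $\Gt$-structure with torsion}, or strong $\Gt$T-structure \cite{CS}. These structures are the $7$-dimensional counterpart of pluriclosed Hermitian metrics with Bismut holonomy in $\SU(n)$. They appear in supersymmetric string backgrounds, and on compact manifolds they are steady solitons of the generalized Ricci flow \cite{IS}.

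Their general theory has been developed in several recent works (e.g. \cite{FMR,IS,FF1,KS}), but examples with $T\neq0$ have been hard to find. The basic compact ones are $S^3\times\T^4$, $S^3\times K3$ and $S^3\times S^3\times S^1$. Further ones are products of a circle with a Bismut Hermitian--Einstein threefold, and such threefolds are now known to exist in inhomogeneous families (cfr. \cite{PR2} and references therein). All of these are local Riemannian products. In November 2026, Fino and Fowdar \cite{FF2} constructed two cohomogeneity one structures on $\R\times S^3\times S^3$, which they describe as the first complete examples that are not locally products. This leaves the compact case open.

\begin{question*}
Is there a compact strong $\Gt$T manifold, with $T\neq 0$, that is not locally a Riemannian product?
\end{question*}

In the torsion-free setting, Aslan and Trinca \cite{AT} showed that cohomogeneity two is still tractable if the symmetry group is $\T^2\times\SU(2)$. They reduce by the torus and control the reduction through multi-moment maps in the sense of Madsen and Swann \cite{MS}, that is, primitives of the $1$-forms obtained by inserting generators of the action into a closed form. Our examples have the same symmetry group, and a multi-moment map also appears in our reduction. Since the $\Gt$ form is no longer closed, the closed form that we use is the torsion.

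\subsection{Main results}
We answer the question in the affirmative (cfr. Theorem \ref{thm:first}).

\begin{theorem*}
There are infinitely many homeomorphism types of compact simply connected $7$-manifolds admitting a strong $\Gt$T-structure with the following properties:
\begin{enumerate}
\item the torsion is nowhere zero, and the holonomy of the characteristic connection is a maximal torus of $\Gt$;
\item the Riemannian holonomy is $\SO(7)$, and no open subset is a Riemannian product;
\item the structure is conformally co-closed;
\item the structure is preserved by a cohomogeneity two action of $\T^2\times\SU(2)$.
\end{enumerate}
None of these manifolds is diffeomorphic to a product.
\end{theorem*}

We also show that a single manifold can carry many such structures (cfr. Theorem \ref{thm:second}).

\begin{theorem*}
There is an $S^3$-bundle over $\C\mathbb P^2\#\overline{\C\mathbb P}{}^2$ with infinitely many strong $\Gt$T-structures satisfying \textup{(1)--(4)}, no two of which are related by a diffeomorphism and a rescaling.
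\end{theorem*}

Our manifolds are biquotients of $\SU(2)^3$ by a $2$-torus, with a metric that is not the usual submersion metric. The reduction procedure is not new. It is the classical geometry of an anomaly-free gauged Wess--Zumino--Witten model \cite{W}, and a case of the reduction of Courant algebroids and generalized metrics \cite{BCG,C}. Related homogeneous quotients give the Bismut Ricci-flat metrics of \cite{PR1,LW}, and the topology of $7$-dimensional biquotients is studied in \cite{D}. We give a direct proof of what we need from this procedure. Our contribution is to find torus actions that are at once free, anomaly-free and compatible with $\Gt$, and to show that their quotients are irreducible. The method cannot produce characteristic holonomy equal to $\Gt$, and we make no claim about that stronger problem.

\subsection{Overview of the paper}
Section \ref{sec:prelim} fixes our conventions. In Section \ref{sec:reduction}, we reduce a compact Lie group by a $2$-torus and obtain a connection with closed skew-symmetric torsion and abelian holonomy. In Section \ref{sec:G2}, we specialize to $\SU(2)^3$. We find three conditions on the weights of the action under which the quotient is strong $\Gt$T, and we study its symmetries and topology. In Section \ref{sec:examples}, we solve these conditions in two infinite families.

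\section{Preliminaries}\label{sec:prelim}

In this section, we recall the definition of strong $\Gt$T-structures and record the linear algebra needed to compute their Lee form.

\subsection{The linear model}
Write $\R^7=\R\oplus\C^3$. Let $\eta$ be the unit covector of the first summand and let $\zeta_1,\zeta_2,\zeta_3$ be unitary coordinates on the second. Set $\omega_j=\frac i2d\zeta_j\wedge d\bar\zeta_j$, $\omega=\omega_1+\omega_2+\omega_3$ and $\Psi=d\zeta_1\wedge d\zeta_2\wedge d\zeta_3$. The group $\Gt$ is the stabilizer of the first of the two forms
\[
\varphi_0=\eta\wedge\omega+\operatorname{Re}\Psi,\qquad \psi_0={*\varphi_0}=\tfrac12\omega^2-\eta\wedge\operatorname{Im}\Psi .
\]
The diagonal torus of $\SU(3)$ is a maximal torus of $\Gt$. Its Lie algebra corresponds to the $2$-forms $t=\sum s_j\omega_j$ with $\sum s_j=0$. Such a form satisfies $t\wedge\psi_0=0$ and is orthogonal to $v\hook\varphi_0$ for every vector $v$.

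For a form $S$ of degree two or three and an orthonormal basis $(e_i)$, we put
\[
D(S):=\sum_i(e_i\hook S)\wedge(e_i\hook\psi_0).
\]
If $S$ is a $2$-form, then $D(S)$ is, up to sign, the action of $S\in\mathfrak{so}(7)$ on $\psi_0$.

\begin{lemma}\label{lem:linear}
Let $\alpha$ be a $1$-form and let $t=\sum s_j\omega_j$ with $\sum s_j=0$. Then
\[
D(\alpha\wedge t)=-t(\alpha^\sharp,\cdot)\wedge\psi_0,\qquad D(\eta\wedge\omega_j)=0,\qquad \la\alpha\wedge t,\varphi_0\ra=0 .
\]
\end{lemma}

\begin{proof}
For every $2$-form $\beta$ we have $D(\alpha\wedge\beta)=\beta\wedge(\alpha^\sharp\hook\psi_0)-\alpha\wedge D(\beta)$. Since $D(t)=0$, the first identity follows by contracting $t\wedge\psi_0=0$ with $\alpha^\sharp$. For the second, note that $\omega_j\wedge\operatorname{Im}\Psi=0$, and that $D(\omega_j)$ is divisible by $\eta$ because the rotations generated by $\omega_j$ preserve $\omega$ and $\eta$. Finally, $\la\alpha\wedge t,\varphi_0\ra=\la t,\alpha^\sharp\hook\varphi_0\ra=0$.
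\end{proof}

\subsection{$\Gt$-structures with torsion}
A $\Gt$-structure on a $7$-manifold is a $3$-form $\varphi$ that is pointwise equivalent to $\varphi_0$. It determines a metric $g$ and the $4$-form $\psi={*\varphi}$.

\begin{definition}
A \emph{characteristic connection} for $\varphi$ is a connection $\nabla$ such that $\nabla\varphi=0$ and
\[
T(X,Y,Z):=g(\nabla_XY-\nabla_YX-[X,Y],Z)
\]
is a $3$-form. We say that $\varphi$ is a \emph{strong $\Gt$T-structure} if it admits a characteristic connection and $dT=0$.
\end{definition}

A characteristic connection is unique when it exists \cite{FI}. As $\psi$ is parallel, the first structure equation gives
\begin{equation}\label{eq:dpsi}
d\psi=D(T)
\end{equation}
in every adapted frame. Moreover, $d\psi=\theta\wedge\psi$ for a unique $1$-form $\theta$, called the \emph{Lee form} \cite{FI}. The Lee form does not change when $\varphi$ is multiplied by a positive constant.

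\section{Torus reduction of a compact Lie group}\label{sec:reduction}

In this section, we construct a metric connection with closed skew-symmetric torsion on certain quotients of a compact Lie group. We first compute the multi-moment map of the action. We then use it to define two principal connections, one of which gives the metric and the other the covariant derivative.

\subsection{The multi-moment map}
Let $G$ be a compact connected Lie group with a bi-invariant metric $\la\cdot,\cdot\ra$. At $h\in G$, let $\lambda=h^{-1}dh$ and $\rho=dh\,h^{-1}$ be the Maurer--Cartan forms, so that
\begin{equation}\label{eq:MC}
d\lambda(X,Y)=-[\lambda X,\lambda Y],\qquad d\rho(X,Y)=[\rho X,\rho Y].
\end{equation}
The Cartan $3$-form $H(X,Y,Z)=\la[\lambda X,\lambda Y],\lambda Z\ra$ is closed and bi-invariant.

Let $K$ be a $2$-torus with Lie algebra $\fk$, and let $L,R$ be linear maps from $\fk$ to an abelian subalgebra of $\fg$. Throughout this section we assume that
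\[
\exp(u)\cdot h:=\exp(Lu)\,h\,\exp(-Ru)
\]
defines a \emph{free} action of $K$ on $G$, which is \emph{isotropic} in the sense that
\begin{equation}\label{eq:isotropic}
\la Lu,Lv\ra=\la Ru,Rv\ra\qquad\text{for all }u,v\in\fk .
\end{equation}
If $\exp(u)=1$ in $K$, then $\exp(Lu)=\exp(Ru)$ is central. Hence $\exp(u)\mapsto\Ad_{\exp(Ru)}$ is a representation of $K$ on $\fg$. It preserves $\fm:=(R\fk)^\perp$, and $\lambda$ is equivariant with respect to it.

We write $U,V$ for the vector fields generated by $u,v\in\fk$, and we set $L_hu:=\Ad_{h^{-1}}Lu$. Then $\lambda U=L_hu-Ru$ and $\rho U=Lu-\Ad_hRu$. Consider the $K$-invariant $1$-forms and functions
\begin{equation}\label{eq:defE}
\xi_u:=\la\rho,Lu\ra+\la\lambda,Ru\ra,\qquad E(u,v):=\la Ru-L_hu,Rv\ra .
\end{equation}

\begin{proposition}\label{prop:moment}
For all $u,v\in\fk$ we have $d\xi_u=U\hook H$ and
\begin{equation}\label{eq:Etwo}
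E(u,v)=-\la\lambda U,Rv\ra=\la\rho V,Lu\ra .
\end{equation}
The function $\nu(u,v):=\xi_u(V)$ is skew-symmetric in $u,v$. It is a multi-moment map for $H$, with $d\nu(u,v)=-H(U,V,\cdot)$, and
\begin{equation}\label{eq:Esplit}
2E(u,v)=\la U,V\ra+\nu(u,v).
\end{equation}
In particular, $E$ is non-degenerate at every point and $R$ is injective.
\end{proposition}

\begin{proof}
By \eqref{eq:MC}, $d\xi_u(X,Y)=\la[\lambda X,\lambda Y],L_hu-Ru\ra=H(X,Y,U)$. The first equality in \eqref{eq:Etwo} is the definition of $E$. The second follows from \eqref{eq:isotropic}, since $\la\rho V,Lu\ra=\la Lu,Lv\ra-\la L_hu,Rv\ra$. Therefore
\[
\xi_u(V)=E(u,v)-E(v,u),\qquad \la U,V\ra=\la L_hu-Ru,L_hv-Rv\ra=E(u,v)+E(v,u),
\]
where we used \eqref{eq:isotropic} again. This proves skew-symmetry and \eqref{eq:Esplit}. As $\xi_u$ is invariant, Cartan's formula gives $d(\xi_u(V))=-V\hook d\xi_u$. Finally, the action is free, so the symmetric part of $E$ is positive definite.
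\end{proof}

\subsection{The reduced structure}
Let $M:=G/K$. Since $E$ is non-degenerate, we can define two $\fk$-valued $1$-forms $A^+$ and $A^-$ on $G$ by
\begin{equation}\label{eq:connections}
E(A^+X,v)=-\la\lambda X,Rv\ra,\qquad E(u,A^-X)=\la\rho X,Lu\ra .
\end{equation}
They are invariant, and by \eqref{eq:Etwo} they are connections on the principal bundle $G\to M$. Their difference $\alpha:=A^--A^+$ descends to $M$. The horizontal distribution of $A^+$ is $\cH=\lambda^{-1}(\fm)$.

Fix a basis $u_1,u_2$ of $\fk$. We use the indices $a,b,c$ for components in this basis, so that $E_{ab}=E(u_a,u_b)$, $\xi_a=\xi_{u_a}$, and so on. The form
\[
e:=\lambda-\sum_aA^{+a}\,\lambda(U_a)
\]
vanishes on the orbits, agrees with $\lambda$ on $\cH$, takes values in $\fm$ and is equivariant. It therefore identifies $TM$ with $G\times_K\fm$. Through this identification, every $K$-invariant tensor on $\fm$ defines a tensor on $M$. In particular, we obtain a metric $g=\la e,e\ra$, the $3$-form $H_\fm$ given by the restriction of $\la[\cdot,\cdot],\cdot\ra$ to $\fm$, and the $2$-forms
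\[
t_v(x,y):=\la[x,y],Rv\ra=\la[Rv,x],y\ra,\qquad v\in\fk .
\]

Let $\nabla$ be the connection on $TM=G\times_K\fm$ associated with $A^-$. If a vector field on $M$ is represented by an equivariant function $y\colon G\to\fm$, then
\[
\nabla_Xy=dy(X)-[RA^-X,y].
\]
All tensors coming from $K$-invariant tensors on $\fm$ are $\nabla$-parallel.

\begin{theorem}\label{thm:reduction}
The torsion of $\nabla$ is the $3$-form
\begin{equation}\label{eq:torsion}
T=-H_\fm-\sum_a\alpha^a\wedge t_a ,
\end{equation}
and $dT=0$.
\end{theorem}

\begin{proof}
Let $X,Y,Z\in\cH$, and write $x,y,z\in\fm$ for their images under $\lambda$. Let $F=dA^+$. On $\cH$ we have $A^-=\alpha$, so the second equation in \eqref{eq:connections} gives
\begin{equation}\label{eq:key1}
\xi_u(Z)=\la L_hu,z\ra=E(u,\alpha Z).
\end{equation}
Differentiating the first equation in \eqref{eq:connections} and restricting to $\cH$, we get
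\begin{equation}\label{eq:key2}
E(F(X,Y),v)=t_v(x,y).
\end{equation}

The torsion of $\nabla$ is the $\fm$-valued $2$-form
\[
\Theta(X,Y)=de(X,Y)-[RA^-X,eY]+[RA^-Y,eX].
\]
On $\cH$ we have $de(X,Y)=-[x,y]-L_hF(X,Y)+RF(X,Y)$. We pair this with $z$, which is orthogonal to $R\fk$, and we apply \eqref{eq:key1} and \eqref{eq:key2}:
\[
\la de(X,Y),z\ra=-H(X,Y,Z)-E(F(X,Y),\alpha Z)=-H(X,Y,Z)-t_{\alpha Z}(x,y).
\]
The other two terms of $\la\Theta(X,Y),z\ra$ are $-t_{\alpha X}(y,z)$ and $-t_{\alpha Y}(z,x)$. This proves \eqref{eq:torsion}.

To show that $T$ is closed, consider the invariant $2$-form
\[
B:=A^{+1}\wedge\xi_1+A^{+2}\wedge\xi_2-\nu(u_1,u_2)\,A^{+1}\wedge A^{+2}.
\]
We have $\xi_1(U_1)=\xi_2(U_2)=0$ and $\xi_1(U_2)=-\xi_2(U_1)=\nu(u_1,u_2)$, and hence $U_a\hook B=\xi_a$. It follows that
\[
U_a\hook(H+dB)=d\xi_a-d(U_a\hook B)=0,
\]
so the closed invariant form $H+dB$ descends to $M$. On $\cH$, equations \eqref{eq:key1} and \eqref{eq:key2} give
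\[
dB=\sum_aF^a\wedge\xi_a=\sum_{a,b}E_{ab}F^a\wedge\alpha^b=\sum_bt_b\wedge\alpha^b .
\]
Thus the pull-back of $T$ to $G$ is $-(H+dB)$, and $dT=0$.
\end{proof}

The determinant $\det E=\det(E_{ab})$ is a positive function on $M$, because the symmetric part of $E$ is positive definite. Its derivative will give the Lee form.

\begin{lemma}\label{lem:det}
We have $d\log\det E=-\sum_at_a\bigl((\alpha^a)^\sharp,\cdot\bigr)$.
\end{lemma}

\begin{proof}
Let $X\in\cH$ and $x=\lambda X$. The derivative of $L_hu$ along $X$ is $[L_hu,x]$, so
\[
dE_{ab}(X)=-\la[L_hu_a,x],Ru_b\ra .
\]
The $R\fk$-component of $L_hu_a$ does not contribute, as $R\fk$ is abelian. By \eqref{eq:key1}, its $\fm$-component is $\sum_cE_{ac}(\alpha^c)^\sharp$. Hence $dE_{ab}=-\sum_cE_{ac}\,t_b((\alpha^c)^\sharp,\cdot)$, and we conclude by taking the trace of $E^{-1}dE$.
\end{proof}

\begin{remark}\label{rmk:symmetry}
Suppose that $\gamma\in G$ commutes with $\exp(L\fk)$. Then left multiplication by $\gamma$ commutes with $K$ and preserves $\lambda$ and $L_h$. It therefore preserves $e$, and it descends to a diffeomorphism of $M$ that preserves every tensor coming from a $K$-invariant tensor on $\fm$.
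\end{remark}

\section{Strong $\Gt$T manifolds with $\T^2\times\SU(2)$-symmetry}\label{sec:G2}

In this section, we apply the reduction to $G=\SU(2)^3$. We translate our hypotheses into conditions on the weights of the action, and we determine when the quotient has a cohomogeneity two $\T^2\times\SU(2)$-symmetry. We then give a topological criterion for irreducibility.

\subsection{The $\Gt$-structure}
We identify $\SU(2)$ with the unit quaternions, and we write the components of $h\in G$ as $h_j=z_j+w_j\jj$, with $z_j,w_j\in\C$ and $j=1,2,3$. Given $\kappa_1,\kappa_2,\kappa_3>0$, we equip the $j$-th factor with $\kappa_j$ times the unit round metric. We regard the characters of $K$ as integral linear forms on $\fk$.

\begin{definition}\label{def:admissible}
Six characters $a_j,b_j$ of $K$ and three numbers $\kappa_j>0$ form an \emph{admissible system} if:
\begin{enumerate}
\item[(W1)] any three characters, one from each pair $\{a_j,b_j\}$, generate the character lattice;
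\item[(W2)] $\sum_j\kappa_ja_jb_j=0$ as a quadratic form on $\fk$;
\item[(W3)] $\sum_ja_j=\sum_jb_j$.
\end{enumerate}
\end{definition}

Given such a system, set $l_j=\frac12(a_j+b_j)$ and $r_j=\frac12(b_j-a_j)$, and define
\[
Lu=\bigl(l_j(u)\ii\bigr)_{j=1,2,3},\qquad Ru=\bigl(r_j(u)\ii\bigr)_{j=1,2,3}.
\]
The resulting action is
\[
\exp(u)\cdot(z_j,w_j)=\bigl(e^{ia_j(u)}z_j,\;e^{ib_j(u)}w_j\bigr).
\]
It is free by (W1), since $z_j$ and $w_j$ never vanish simultaneously. It is isotropic by (W2), since $a_jb_j=l_j^2-r_j^2$. Hence Section \ref{sec:reduction} applies, and $M=G/K$ is a compact $7$-manifold. It is simply connected because $G$ is simply connected and $K$ is connected. In terms of the invariant functions $c_j:=|z_j|^2-|w_j|^2=\la\Ad_{h_j^{-1}}\ii,\ii\ra_{\mathbb H}$, definition \eqref{eq:defE} becomes
\begin{equation}\label{eq:Eexplicit}
E(u,v)=\sum_j\kappa_j\bigl(r_j(u)-c_j\,l_j(u)\bigr)\,r_j(v).
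\end{equation}

Condition (W3) says that $r_1+r_2+r_3=0$. As $R$ is injective, any two of the $r_j$ are linearly independent, and $R\fk$ is the plane $\{(s_j\ii):\sum s_j=0\}$. Its orthogonal complement is $\fm=\R\oplus\C^3$. Here the $j$-th copy of $\C$ is $\C\jj$ in the $j$-th factor, and $\R$ is spanned by the unit vector
\[
\sigma^{-1}\bigl(\kappa_j^{-1}\ii\bigr)_{j=1,2,3},\qquad \sigma:=\bigl(\kappa_1^{-1}+\kappa_2^{-1}+\kappa_3^{-1}\bigr)^{1/2}.
\]
We use this splitting to identify $\fm$ isometrically with the linear model of Section \ref{sec:prelim}. Since $[\ii,w\jj]=2iw\jj$, the torus $K$ acts trivially on $\R$ and with weights $2r_j$ on $\C^3$. Its image is thus the diagonal torus of $\SU(3)$, and $\varphi_0$ defines a $\Gt$-structure $\varphi$ on $M$ with metric $g$. The same bracket relation gives
\begin{equation}\label{eq:forms}
t_v=2\sum_jr_j(v)\,\omega_j,\qquad H_\fm=\frac2\sigma\,\eta\wedge\sum_j\kappa_j^{-1}\omega_j .
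\end{equation}

\begin{theorem}\label{thm:G2}
For every admissible system, $\varphi$ is a strong $\Gt$T-structure on $M$. Moreover:
\begin{enumerate}
\item $\la T,\varphi\ra=-2\sigma$, so $T$ is nowhere zero;
\item the Lee form is $\theta=-d\log\det E$, so $(\det E)^{3/4}\varphi$ is co-closed;
\item the holonomy group of the characteristic connection is a maximal torus of $\Gt$.
\end{enumerate}
\end{theorem}

\begin{proof}
The connection $\nabla$ preserves $\varphi$, and by Theorem \ref{thm:reduction} its torsion is a closed $3$-form. Hence $\varphi$ is strong $\Gt$T.

By \eqref{eq:forms}, Lemma \ref{lem:linear} applies to each term of \eqref{eq:torsion}. It gives $\la T,\varphi\ra=-\la H_\fm,\varphi\ra=-2\sigma$. Together with \eqref{eq:dpsi} and Lemma \ref{lem:det}, it also gives
\[
d\psi=\sum_at_a\bigl((\alpha^a)^\sharp,\cdot\bigr)\wedge\psi=-d\log\det E\wedge\psi .
\]
Thus $(\det E)\psi$, which is the $4$-form of $(\det E)^{3/4}\varphi$, is closed.

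Since $G$ is $2$-connected, the two components of the curvature $dA^-$ represent a basis of $H^2(M;\R)$. In particular, the curvature does not take values in a proper subspace of $\fk$. By the Ambrose--Singer theorem, the holonomy group of $A^-$ is $K$. The holonomy group of $\nabla$ is its image in $\Gt$, which is a maximal torus.
\end{proof}

\subsection{The symmetry}
The non-abelian factor appears when $K$ does not act on the first copy of $\SU(2)$ from the left.

\begin{proposition}\label{prop:symmetry}
If $a_1+b_1=0$, then $\T^2\times\SU(2)$ acts on $M$ preserving $\varphi$, and $(c_2,c_3)$ identifies the orbit space with $[-1,1]^2$.
\end{proposition}

\begin{proof}
Since $l_1=0$, the subgroup $\SU(2)\times\mathrm U(1)\times\mathrm U(1)$ of $G$ contains $\exp(L\fk)$ and commutes with it. By Remark \ref{rmk:symmetry}, it acts on $(M,\varphi)$ by left multiplication. Together with $K$, it generates a group of transformations of $G$ that contains the right multiplications by $\exp(R\fk)$. As $r_2$ and $r_3$ are independent, this group is transitive on the first factor and, independently, rotates $z_2,w_2,z_3,w_3$ by arbitrary phases. Its orbits are therefore the level sets of $(c_2,c_3)$.
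\end{proof}

\subsection{The topology}
A character of $K$ defines a line bundle on $M$. We denote its first Chern class by the same letter as the character. Let $x,y$ be a basis of the character lattice.

\begin{proposition}\label{prop:topology}
The group $H^2(M;\Z)$ is freely generated by $x$ and $y$. The group $H^4(M;\Z)$ is the quotient of $\Z x^2\oplus\Z xy\oplus\Z y^2$ by the three elements $a_jb_j$. Moreover,
\[
p_1(M)=\sum_j(b_j-a_j)^2 .
\]
\end{proposition}

\begin{proof}
Since the action is free, $M$ is homotopy equivalent to the total space of a bundle over $BK$ with fibre $(S^3)^3$. This is the fibre product of the unit sphere bundles of the three sums of line bundles with Chern classes $a_j,b_j$. In its Serre spectral sequence, the three generators of $H^3$ of the fibre transgress to the Euler classes $a_jb_j$. As $H^*(BK;\Z)=\Z[x,y]$ is concentrated in even degrees, the first two claims follow. The third holds because $TM=G\times_K\fm$ is the sum of a trivial real line bundle and the three complex line bundles with Chern classes $2r_j=b_j-a_j$.
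\end{proof}

\begin{proposition}\label{prop:irreducible}
Suppose that $a_1+b_1=0$ and that $p_1(M)\neq0$ in $H^4(M;\R)$. Then $M$ is not diffeomorphic to a product of manifolds of positive dimension. The Riemannian holonomy of $g$ is $\SO(7)$, and no open subset of $(M,g)$ is a Riemannian product.
\end{proposition}

\begin{proof}
Suppose that $M=M_1\times M_2$. The factors are closed and simply connected, so we may assume that their dimensions are $(2,5)$ or $(3,4)$. In the first case $H^4(M_1;\R)=H^4(M_2;\R)=0$, and so $p_1(M)=0$. In the second case $M_1$ is a homology sphere and $b_2(M_2)=2$. The class $a_1=-r_1$ is non-zero and satisfies $a_1^2=-a_1b_1=0$. Hence $M_2$ has signature zero, and $p_1(M)=0$ by the signature theorem. Both cases contradict our assumption.

By the de Rham decomposition theorem, the Riemannian holonomy is irreducible. The metric is not symmetric: otherwise its harmonic $2$-forms would be parallel, and an irreducible odd-dimensional manifold has no non-zero parallel $2$-form. The holonomy is not $\Gt$ either: otherwise $g$ would be Ricci-flat, and the Killing fields of Proposition \ref{prop:symmetry} would be parallel by Bochner's theorem. Berger's classification leaves only $\SO(7)$. Finally, $g$ is real-analytic by construction, so every connected open subset has the same restricted holonomy as $M$.
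\end{proof}

\section{Examples}\label{sec:examples}

In this final section, we exhibit two infinite families of admissible systems. In both we take $(a_1,b_1)=(x,-x)$, which produces the $\T^2\times\SU(2)$-symmetry. This choice also reduces (W1) to a condition on the circle $\ker x$, which has to act freely on the last two factors. We let $u_1,u_2$ be the basis of $\fk$ dual to $x,y$.

\subsection{Infinitely many manifolds}
Let $n>m\geq2$ be integers such that $n^2-m^2$ and $m^2-1$ are coprime. Such an $n$ exists for every $m\geq 2$; for instance, one can take $n=m^2-1$. Consider the following system:
\[
\begin{array}{c|ccc}
j&a_j&b_j&\kappa_j\\\hline
1&x&-x&1\\
2&(n+m)y&(n-m)y&(n^2-m^2)^{-1}\\
3&(m-1)(x-y)&(m+1)(x+y)&(m^2-1)^{-1}
\end{array}
\]
Condition (W1) holds because each of $n\pm m$ is coprime to each of $m\pm1$. Condition (W2) is the identity $-x^2+y^2+(x^2-y^2)=0$. In (W3), both sums are equal to $mx+(n+1)y$. We denote the quotient by $M_{m,n}$.

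\begin{theorem}\label{thm:first}
The compact simply connected manifold $M_{m,n}$ is not diffeomorphic to a product, and it carries a strong $\Gt$T-structure with properties \textup{(1)--(4)} of the introduction. The Lee form is
\[
\theta=-d\log\bigl((n+mc_2)(m-c_3)\bigr).
\]
If $M_{m,n}$ and $M_{m',n'}$ are homeomorphic, then $m=m'$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:topology}, the relations in $H^4(M_{m,n};\Z)$ are
\[
x^2=0,\qquad (n^2-m^2)y^2=0,\qquad (m^2-1)(x^2-y^2)=0 .
\]
By coprimality, they are equivalent to $x^2=y^2=0$. Hence $H^4(M_{m,n};\Z)$ is infinite cyclic, generated by $xy$, and
\[
p_1(M_{m,n})=4x^2+4m^2y^2+4(x+my)^2=8m\,xy .
\]
The first assertion now follows from Theorem \ref{thm:G2} and Propositions \ref{prop:symmetry} and \ref{prop:irreducible}. The last one follows from Novikov's theorem that rational Pontryagin classes are topological invariants.

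To compute the Lee form, note that $(l_j)=(0,\,ny,\,mx+y)$ and $(r_j)=(-x,\,-my,\,x+my)$. Then \eqref{eq:Eexplicit} gives
\[
(E_{ab})=\begin{pmatrix}
\kappa_3m(m-c_3)&\kappa_3m(1-mc_3)\\[2pt]
\kappa_3(m-c_3)&\kappa_2m(m+nc_2)+\kappa_3m(m-c_3)
\end{pmatrix}.
\]
The multi-moment map is $\nu(u_1,u_2)=E_{12}-E_{21}=-c_3$, and
\[
\det E=\kappa_2\kappa_3\,mn\,(n+mc_2)(m-c_3).\qedhere
\]
\end{proof}

\subsection{Infinitely many structures on one manifold}
For an integer $n\geq1$, consider the following system:
\[
\begin{array}{c|ccc}
j&a_j&b_j&\kappa_j\\\hline
1&x&-x&n(n+1)\\
2&(n+1)x+y&nx-y&1\\
3&y&3(x+y)&1/3
\end{array}
\]
Condition (W1) already holds for the first two pairs. Condition (W2) follows from
\[
a_1b_1=-x^2,\qquad a_2b_2=n(n+1)x^2-(xy+y^2),\qquad a_3b_3=3(xy+y^2).
\]
In (W3), both sums are equal to $(n+2)x+2y$. We denote the quotient by $(N_n,\varphi_n)$.

Let $\mathcal L_1,\mathcal L_2$ be the line bundles on $\C\mathbb P^2\#\overline{\C\mathbb P}{}^2$ whose Chern classes are the standard generators of the two summands. Let $N$ be the unit sphere bundle of $\mathcal L_1\oplus\mathcal L_2^{\otimes3}$.

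\begin{theorem}\label{thm:second}
Every $N_n$ is diffeomorphic to $N$. The strong $\Gt$T-structures $\varphi_n$ have properties \textup{(1)--(4)} of the introduction, and no two of them are related by a diffeomorphism and a rescaling.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:topology}, $H^4(N_n;\Z)$ is infinite cyclic, generated by $xy$, with $x^2=0$ and $y^2=-xy$. Moreover,
\[
p_1(N_n)=4x^2+(x+2y)^2+(3x+2y)^2=8xy .
\]
Properties (1)--(4) follow as in Theorem \ref{thm:first}.

The torus $K$ acts freely on the first two factors of $G$. The quotient $S_n$ is an $S^2$-bundle over $S^2$, with cohomology ring $\Z[x,y]/(x^2,\,xy+y^2)$. The classes $y$ and $x+y$ form an orthogonal basis of $H^2(S_n;\Z)$, and their squares are opposite generators of $H^4(S_n;\Z)$. The intersection form is therefore odd, and $S_n$ is diffeomorphic to $\C\mathbb P^2\#\overline{\C\mathbb P}{}^2$.

The only classes of square $\pm1$ on this manifold are the standard generators and their negatives. Every signed permutation of the generators is induced by a diffeomorphism, namely by complex conjugations on the summands and by their exchange. We can thus choose the identification so that $y=c_1(\mathcal L_1)$ and $x+y=c_1(\mathcal L_2)$. Since $N_n\to S_n$ is the unit sphere bundle of the sum of the line bundles with classes $a_3=y$ and $b_3=3(x+y)$, we conclude that $N_n\cong N$.

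It remains to distinguish the structures. Put $k=2n+1$. Then $(l_j)=(0,\,\frac k2x,\,\frac32x+2y)$ and $(r_j)=(-x,\,-\frac12x-y,\,\frac32x+y)$, so \eqref{eq:Eexplicit} gives
\[
(E_{ab})=\begin{pmatrix}
\frac14(k^2+3+kc_2-3c_3)&\frac12(2+kc_2-c_3)\\[2pt]
1-c_3&\frac23(2-c_3)
\end{pmatrix},
\]
and
\[
\det E=\frac k6\bigl(k(2-c_3)+c_2(2c_3-1)\bigr).
\]
This function is affine in each of $c_2$ and $c_3$, so its extrema on $[-1,1]^2$ are attained at the corners. The values there are $\frac k6(k\pm1)$ and $\frac k2(k\pm1)$. By Theorem \ref{thm:G2}, every primitive of the Lee form of $\varphi_n$ therefore has oscillation
\[
\log\frac{\max\det E}{\min\det E}=\log\frac{3(n+1)}{n}.
\]
This number is unchanged by diffeomorphisms and rescalings, and it determines $n$.
\end{proof}

\begin{remark}
The Ricci tensor of the characteristic connection of a strong $\Gt$T-structure is $-\nabla\theta$ \cite{IS}. In both families $\theta$ is exact and not identically zero, so it is not parallel. The associated generalized Ricci solitons are therefore not Bismut Ricci-flat.
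\end{remark}

\end{document}
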